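\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tN}{\widetilde N}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\title{On the rational classification of mixed classical\\ and quantum polynomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isomorphism problem for the skew fields of fractions of the mixed crossed algebras $S_{n,r}^\Lambda(k)$, for which L.~Richard gave a necessary condition when the underlying quantum torus is simple. We give a necessary and sufficient condition valid for all parameters when $r\le1$, and for all $r$ under a hypothesis much weaker than simplicity. In particular, every quantum torus is determined by its skew field of fractions. With no hypothesis, we classify these skew fields up to the adjunction of one Weyl algebra. The only information that can be lost in this operation is a determinant modulo an integer. We prove that this determinant is a rational invariant in the rank one case; the higher rank case remains open. The results apply to multiparameter quantized Weyl algebras.

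\medskip\noindent
\emph{Keywords:} rational equivalence, quantum tori, Weyl skew fields, valuations.\\
\emph{MSC:} 16K40, 16S32, 16W60.
\end{abstract}

\section*{Introduction.}

Since the work of Gelfand and Kirillov \cite{GK}, the birational study of noncommutative polynomial algebras has had two parts: reducing an algebra to a standard model, and deciding when two models have isomorphic skew fields of fractions. We are concerned with the second part. For Weyl algebras over polynomial rings it is settled in \cite{GK} by two dimensions.

In the quantum context the models are quantum tori, and one expects the skew field to determine the torus. This was shown under various hypotheses on the parameters: by Alev and Dumas in two variables \cite{AD1}, by Panov for powers of one parameter which is not a root of unity \cite{Pa}, by Artamonov for generic parameters \cite{A}, and by Richard for simple tori \cite{R1}. At the opposite extreme, Reichstein and Youssin \cite[Theorem 1.4]{RY}, extending a result of Lorenz, treated tensor products of two-dimensional tori at roots of unity. There the classification involves a determinant modulo an integer.

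The mixed context was studied by Alev and Dumas \cite{AD2}, and then by Richard \cite{R2}, whose algebras $S_{n,r}^\Lambda(k)$ are obtained by adjoining $r$ twisted derivatives to a quantum affine $n$-space. His main theorem \cite[Theorem 6.1]{R2} says that the skew field determines $n$ and $r$, and determines the quantum torus of $\Lambda$ \emph{if this torus is simple}. A converse is proved there for $r=n$. It remained to remove the simplicity hypothesis, and to find the correct converse for $0<r<n$.

To state our results, let $N$ be the group of those $a\in\Z^n$ with $\prod_i\lambda_{ij}^{a_i}=1$ for all $j$. The torus is simple exactly when $N=0$. Project $N$ to the first $r$ coordinates, let $t$ be the rank of the image, and let $m$ be the greatest common divisor of the coordinates of its elements.
\begin{itemize}
\item Suppose that $t\le1$ or $m\in\{1,2,3,4,6\}$. Then $S_{n,r}^\Lambda(k)$ and $S_{n',r'}^{\Lambda'}(k)$ are rationally equivalent if and only if $(n,r)=(n',r')$ and $\Lambda,\Lambda'$ are congruent under a block triangular matrix of $GL_n(\Z)$ (Theorem \ref{main}). This covers $r=0$ and $r=1$ with arbitrary parameters, and all $r$ when the torus is simple.
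\item For arbitrary parameters we give a necessary and sufficient condition for rational equivalence after tensoring with a Weyl algebra (Theorem \ref{stable}). It determines the block triangular congruence class of $\Lambda$ up to an element of $(\Z/m)^*/\{\pm1\}$.
\end{itemize}
We do not know whether the first statement holds when $t\ge2$ and $m=5$ or $m\ge7$.

Section 1 attaches to each algebra a lattice with a bicharacter and a sublattice, and Section 2 develops the arithmetic of these triples. In Section 3 we use leading terms to recover the triple from the skew field, up to a determinant. Leading terms are also the tool of \cite{R2} and \cite[\S5]{RY}, and we take the idea of the determinant from \cite{RY}. The new points in that section are the recovery of the sublattice and the treatment of arbitrary parameters. In the mixed context, leading terms alone do not control the determinant. Section 4 shows that it is nevertheless invariant when $t=1$, by following a segment of valuations which joins two presentations of the skew field. Expansions of valuations of the Weyl skew field appear in \cite{W,MZ,V}, and the segment is suggested by the valuative tree of \cite{FJ}; what we need is proved here. Section 5 contains the classification theorems and examples, and Section 6 applies them to quantized Weyl algebras.

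Throughout, $k$ is a field of characteristic zero, homomorphisms of algebras are $k$-linear, and valuations are trivial on $k$.

\tableofcontents

\section{Mixed crossed algebras and lattices.}

\subsection{Definitions and notation.}

Let $0\le r\le n$, and let $\Lambda=(\lambda_{ij})\in M_n(k^*)$ satisfy $\lambda_{ij}\lambda_{ji}=\lambda_{ii}=1$. The algebra $S_{n,r}^\Lambda(k)$ of \cite{R2} has generators $y_1,\dots,y_n,x_1,\dots,x_r$ and relations
\[
y_iy_j=\lambda_{ij}y_jy_i,\quad x_ix_j=\lambda_{ij}x_jx_i,\quad x_iy_j=\lambda_{ij}^{-1}y_jx_i\ (i\ne j),\quad x_iy_i=y_ix_i+1.
\]
The Gelfand--Kirillov transcendence degree of its skew field of fractions is $n+r$ \cite[Proposition 1.1.4]{R2}. We write $\mathcal O_\Lambda$ for the quantum torus generated by the $y_i^{\pm1}$.

\begin{definition}
A \emph{triple} $\T=(L,L_0,\lambda)$ of type $(n,r)$ consists of a free abelian group $L$ of rank $n$, a direct summand $L_0$ of rank $n-r$, and an alternating bicharacter $\lambda:L\times L\to k^*$. A \emph{morphism} $\T\to\T'$ is a linear map $h:L\to L'$ such that $h(L_0)\subset L_0'$ and $\lambda'(ha,hb)=\lambda(a,b)$.
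\end{definition}

Put $W=\Hom(L/L_0,k)$, and denote its symmetric algebra by $k[W]$. Let
\[
R(\T)=\bigoplus_{a\in L}k[W]\,y^a,\qquad y^ay^b=\lambda(a,b)y^by^a\in k^*y^{a+b},\qquad [w,y^a]=w(a)y^a\quad(w\in W),
\]
and let $D(\T)$ be the skew field of fractions of this noetherian domain. Isomorphic triples give isomorphic algebras.

The triple of $S_{n,r}^\Lambda(k)$ is $L=\Z^n$, $L_0=0\oplus\Z^{n-r}$, $\lambda(e_i,e_j)=\lambda_{ij}$. The elements $y_ix_i$ identify $R(\T)$ with the localization of $S_{n,r}^\Lambda(k)$ at the $y_i$ (see \cite[\S3.1]{R2}). Hence $D(\T)=\Frac S_{n,r}^\Lambda(k)$.

\medskip\noindent\textbf{Notation.} We put
\[
N=\{a\in L:\lambda(a,L)=1\},\qquad N_0=N\cap L_0,\qquad Q=L/N,\qquad Q_0=L_0/N_0\subset Q.
\]
The bicharacter descends to $Q$. The integers $t$ and $m$ of the introduction, with $m=0$ when $t=0$, satisfy
\[
t=r-\operatorname{rank}(Q/Q_0),\qquad \textstyle\bigwedge^r(Q/Q_0)\cong\Z/m .
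\]

\subsection{Ideals and centre.}

Let $\theta_a$ be conjugation by $y^a$. It acts on $k[W]y^b$ as $\lambda(a,b)$ times the translation $w\mapsto w-w(a)$, and this translation is locally unipotent. Let $k[N_0]$ be the commutative Laurent ring spanned by the $y^a$, $a\in N_0$.

\begin{lemma}\label{ideal}
Every nonzero ideal of $R(\T)$ meets $k[N_0]\setminus\{0\}$. The centre of $D(\T)$ is $F=\Frac k[N_0]$.
\end{lemma}

\begin{proof}
The weights of $\operatorname{ad}W$ grade a nonzero ideal by $L/L_0$, so the ideal meets $\bigoplus_{b\in L_0}k[W]y^b$ nontrivially. This intersection contains a common eigenvector of the commuting operators $\theta_a$. A polynomial invariant under all the translations is constant, so this eigenvector lies in $k[N_0]y^b$ for some $b$. This proves the first assertion.

If $c\in D(\T)$ is central, apply it to the ideal $\{x:cx\in R(\T)\}$. We find $0\neq c_1\in k[N_0]$ with $cc_1$ in the centre of $R(\T)$, which is $k[N_0]$.
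\end{proof}

\section{Weak isomorphisms of triples.}

\subsection{The determinant.}

We use the following result \cite[Corollary 2.5]{RY}: \emph{two generating $d$-tuples of an abelian group $A$ differ by an element of $GL_d(\Z)$ if and only if their exterior products in $\bigwedge^dA$ agree up to sign.}

\begin{definition}
A \emph{weak isomorphism} between two triples of the same type is an isomorphism $\beta:Q\to Q'$ which preserves the bicharacters, maps $Q_0$ onto $Q'_0$, and whose restriction to $Q_0$ lifts to an isomorphism $L_0\to L_0'$.
\end{definition}

Weakly isomorphic triples have the same $t$ and $m$. A basis of $L/L_0$ gives a generator $\omega$ of $\bigwedge^r(Q/Q_0)$, well defined up to sign. We define the \emph{determinant} $d(\beta)\in(\Z/m)^*/\{\pm1\}$ by $\beta(\omega)=\pm d(\beta)\omega'$. It is multiplicative in $\beta$.

\begin{lemma}\label{glue}
If $d(\beta)=\pm1$, then $\beta$ is induced by an isomorphism $\T\to\T'$.
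\end{lemma}

\begin{proof}
By the result quoted above, the map $Q/Q_0\to Q'/Q_0'$ lifts to an isomorphism $\beta_1:L/L_0\to L'/L_0'$. Let $a_1,\dots,a_r$ be a basis of a complement of $L_0$, and lift $\beta_1(a_i)$ to $a_i'\in L'$. The class of $a_i'$ differs from $\beta(a_i)$ by an element of $Q_0'$. After correcting $a_i'$ by an element of $L_0'$, we may assume that they are equal. The given lift $L_0\to L_0'$ and the assignments $a_i\mapsto a_i'$ define the required isomorphism.
\end{proof}

\subsection{Morphisms in both directions.}

The next statement extends the theorem of \cite{R1} that the endomorphisms of a simple quantum torus are bijective.

\begin{proposition}\label{both}
Let $h:\T\to\T'$ and $h':\T'\to\T$ be morphisms.
\begin{enumerate}
\item We have $h(L)+N'=L'$, and $h$ induces an isomorphism $\bar h:Q\to Q'$ with $\bar h(Q_0)=Q_0'$.
\item Suppose that the triples have the same type, and that
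\begin{equation}\label{alt}
h|_{N_0}\text{ is either not injective, or a bijection onto }N_0'.
\end{equation}
Then $\bar h$ is a weak isomorphism, and $d(\bar h)$ is the class of $\det(h:L/L_0\to L'/L_0')$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Put $g=h'h$, and let $\Omega\subset k^*$ be the finitely generated group generated by the values of $\lambda$. For $M\ge1$, some power $g^j$ with $j\geq1$ is idempotent on $L/ML$. Then for all $a,b\in L$,
\[
\lambda(a-g^ja,b)=\lambda(g^ja-g^{2j}a,g^jb)\in\Omega^M .
\]
Thus the class of $\lambda(a,\cdot)$ in the finitely generated group $\Hom(L,\Omega)/\lambda(gL,\cdot)$ is an $M$-th power for every $M$, and so is trivial. Hence $L=gL+N=h'(L')+N$, and symmetrically $L'=h(L)+N'$.

It follows that $h^{-1}(N')=N$, so $\bar h$ is an isomorphism, and so is $\bar h'$. The automorphism $\bar h'\bar h$ maps $Q_0$ into itself. It maps $Q_0$ onto itself, because the chain $(\bar h'\bar h)^{-j}Q_0$ is stationary. Therefore $\bar h(Q_0)=Q_0'$.

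2. If $h:N_0\to N_0'$ is bijective, so is $h:L_0\to L_0'$. Otherwise $h(L_0)$ has rank less than $n-r$ and maps onto $Q_0'$. Then $\bigwedge^{n-r}Q_0'=0$, and the result of \cite{RY} provides an isomorphism $L_0\to L_0'$ lifting $\bar h$. The formula for $d(\bar h)$ is immediate.
\end{proof}

\section{A ``quantum'' invariant: the weak isomorphism class.}

\subsection{Leading terms.}

For a valuation $v$ of a skew field, with values in a totally ordered abelian group, $\gr_v$ denotes the associated graded ring and $\bar x$ the leading term of $x$. A valuation of an Ore domain extends to its skew field of fractions, and the graded ring of the latter consists of the quotients of homogeneous elements.

Choose a total order on the group $L$. The lowest exponent of $y$ defines a valuation $\nu:D(\T)^*\to L$, whose graded ring is $\bigoplus_ak(W)y^a$. For any monomial order, the leading coefficient $k(W)^*\to k^*$ is multiplicative and invariant under translations. This has two consequences.
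\begin{itemize}
\item[(A)] An eigenvector of a translation in $k(W)$ is fixed.
\item[(B)] If nonzero homogeneous elements $f,g$ of degrees $a,b$ satisfy $fg=\kappa gf$ with $\kappa\in k^*$, then $\kappa=\lambda(a,b)$.
\end{itemize}

\subsection{The morphism attached to a rational equivalence.}

\begin{proposition}\label{lead}
Let $\phi:D(\T)\to D(\T')$ be an isomorphism, and choose an order on $L'$. Then $h(a)=\nu'(\phi(y^a))$ defines a morphism $\T\to\T'$ satisfying \eqref{alt}.
\end{proposition}

\begin{proof}
Identify the two skew fields. The map $h$ is additive, and it preserves the bicharacters by (B).

Let $b\in L_0$. The inner automorphism $\theta_b$ preserves $\nu'$, and acts on the residue field $k(W')$ as the translation by $h(b)$. It is diagonalizable on $R(\T)$. Leading terms of eigenvectors with distinct eigenvalues cannot cancel. So the leading term of any nonzero element of $R(\T)$ is a sum of eigenvectors, all of the same degree.

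Write $\xi\in k(W')^*$ as $\bar x_1\bar x_2^{-1}$ with $x_1,x_2\in R(\T)$, and let $g$ be one of the eigenvectors occurring in $\bar x_2$. Then $\bar x_1g^{-1}$ and $\bar x_2g^{-1}$ are sums of eigenvectors in $k(W')$. By (A) they are fixed, and so is $\xi$. The translation by $h(b)$ is therefore trivial, which means that $h(b)\in L_0'$.

Finally, suppose that $h$ is injective on $N_0$. The monomials of $k[N_0]$ then have distinct values, so $\nu'(F^*)=h(N_0)$. By Lemma \ref{ideal} we have $F=F'$, and $\nu'(F'^*)=N_0'$.
\end{proof}

\begin{theorem}\label{weak}
If $D(\T)\cong D(\T')$, then $\T$ and $\T'$ have the same type and are weakly isomorphic.
\end{theorem}

\begin{proof}
Proposition \ref{lead} gives morphisms in both directions. The integer $n+r$ is the Gelfand--Kirillov transcendence degree. The integer $n-r=\operatorname{rank}Q_0+\operatorname{trdeg}_kF$ is invariant by Proposition \ref{both}(1). Now apply Proposition \ref{both}(2).
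\end{proof}

\section{A ``classical'' invariant: the determinant.}

This section proves the following result.

\begin{theorem}\label{rankone}
If $D(\T)\cong D(\T')$ and $t=1$, then $\T\cong\T'$.
\end{theorem}

By Theorem \ref{weak} we have $t'=1$ and $m'=m$. By Lemma \ref{glue} we may assume $m\ge2$. We identify the two skew fields, and write $D$ for them and $F$ for their centre. Each object attached to $\T$ below has a primed analogue attached to $\T'$.

\medskip\noindent\textbf{Notation.} Write $N=N_0\oplus\Z\zeta$, and choose a decomposition $L=L_0\oplus\Z\varepsilon\oplus L_2$ with $\zeta\equiv m\varepsilon\pmod{L_0}$. Let $\tN\subset L_0\oplus\Z\varepsilon$ be the saturation of $N$. Define $w\in W$ by $w(\zeta)=1$ and $w(L_2)=0$. Let $W_0\subset W$ be the annihilator of $\varepsilon$. Put
\[
z=y^\zeta,\qquad H^+=F[z^{\pm1}][w],\qquad H=\Frac H^+ .
\]
We have $[w,z]=z$, so $H$ is a Weyl skew field over $F$. It commutes with $W_0$ and with the $y^a$ for $a\in L_0\oplus L_2$.

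\subsection{Reduction to a graded ring.}

Order $L'$ so that $\tN'$ is convex, and let $h$ be the morphism of Proposition \ref{lead}. It identifies $L/\tN$ with $L'/\tN'$. Let $\nu_0$ be the valuation $\nu'$ modulo $\tN'$, and put $\mathfrak D=\gr_{\nu_0}D$. This is the ring of homogeneous fractions of $R(\T')$, graded by $L'/\tN'$.

\begin{lemma}
Leading terms also identify $\mathfrak D$ with the ring of homogeneous fractions of $R(\T)$, graded by $L/\tN$.
\end{lemma}

\begin{proof}
Let $0\ne u\in W$. The relations $[u,y^a]=u(a)y^a$ give $\nu'(u)\le0$. If $\nu'(u)<0$, they show that the leading term of $u$ commutes with that of every $y^a$. In that case $\nu'(u)\in N'$, by (B) and Proposition \ref{both}(1). So $\nu_0(u)=0$ in all cases, and leading terms define a graded homomorphism $R(\T)\to\mathfrak D$. It is injective on $k[N_0]$, because $\nu_0$ is trivial on $F$. By Lemma \ref{ideal} it is injective, so $\nu_0$ is the lowest degree valuation of $R(\T)$.
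\end{proof}

From now on we work in $\mathfrak D$. Let $E$ be its component of degree zero, let $C$ be the centre of $E$, and let $G$ be the group of nonzero homogeneous elements of $\mathfrak D$. These three objects are common to both presentations.

The group $G$ is generated by $E^*$ and the $y^a$. The skew field $E$ is the skew field of fractions of $\bigoplus H^+\mu y^a$. Here, and in similar sums below, $\mu$ runs through the monomials in a basis of $W_0$, and $a$ runs through a set of representatives of $\tN/N$. Lemma \ref{ideal}, applied over the field $k(W_0)$, shows that $C$ is an algebraic extension of $F(W_0)$ generated by elements $y^b$ with $b\in\tN\cap L_0$. If $b$ is a sufficiently divisible element of $L_0$, then $y^b$ centralizes $E$.

Let $\varpi$ be the PI degree of the quantum torus $\bigoplus_{a\in\tN}ky^a$. It depends only on the torsion subgroup $\tN/N$ of $Q$ with its bicharacter. Hence $\varpi=\varpi'$.

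\begin{definition}
A valuation $v$ of $E$ is \emph{good} if it is trivial on $C$, it is invariant under conjugation by $G$, and $\gr_vE$ has PI degree at most $\varpi$.
\end{definition}

\begin{proposition}\label{good}
Let $v$ be a good valuation.
\begin{enumerate}
\item For $g_{\mu,a}\in H$ we have $v(\sum g_{\mu,a}\mu y^a)=\min\bigl(v(g_{\mu,a})+w(a)v(z)\bigr)$.
\item The ring $\gr_vH$ is commutative, and it is the ring of $G$-invariants of $\gr_vE$. In particular $\gr_vH=\gr_vH'$.
\item Put $\Gamma=v(H^*)$. Then $v(z')\equiv\kappa v(z)\pmod{m\Gamma}$ for an integer $\kappa$ prime to $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. For $a\in\tN$, a power of $y^a$ lies in $F^*z^{\Z}$, which gives $v(y^a)=w(a)v(z)$. After clearing denominators, we must show that the formal direct sum $\bigoplus\gr_v(H^+)\mu y^a$ injects into $\gr_vE$.

The operators $\theta_b$ act on this sum, and on the terms with a given $a$ they act as $\lambda(b,a)$ times a locally unipotent operator. The characters $\lambda(\cdot,a)$ are distinct. A nonzero kernel would therefore contain an element $gy^a\neq0$ with $g\in\gr_v(H^+)\otimes k[W_0]$ invariant. Now $L_2$ acts trivially on $H^+$, and its only invariants in $k[W_0]$ are the constants. So $g\in\gr_v(H^+)$, and $gy^a$ is not in the kernel.

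2. Conjugation by $\bar z$ is locally unipotent on $\gr_vH^+$. If it were nontrivial, we would have $g_1\mapsto g_1+g_2$ and $g_2\mapsto g_2$ for some nonzero homogeneous $g_1,g_2$. Then $\xi=g_1g_2^{-1}$ would satisfy $\bar z\xi\bar z^{-1}=\xi+1$. The reduced trace excludes this in a PI domain of characteristic zero. So $\theta_\varepsilon^m$ is trivial on $\gr_vH$. Since $\theta_\varepsilon$ is locally unipotent on $\gr_vH^+$, it is trivial too. Thus all of $L$ acts trivially on $\gr_vH$.

By (1), $\gr_vE$ contains the tensor product of $\gr_vH$ and $\bigoplus_{a\in\tN}ky^a$ over $\bigoplus_{a\in N}ky^a$. The PI degree of this tensor product is $\varpi$ times that of $\gr_vH$. Hence $\gr_vH$ is commutative. It is then central in $\gr_vE$, and fixed by $G$.

Conversely, let $g\neq0$ be a homogeneous invariant, and put $\mathfrak S=\bigoplus\gr_v(H)\mu y^a$. The space $\{x\in\mathfrak S:gx\in\mathfrak S\}$ is nonzero and stable under $L$. As in (1), it contains an eigenvector $x\in\gr_v(H)y^a$, and $gx\in\gr_v(H)y^a$ since $gx$ has the same character. So $g\in\gr_vH$.

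3. Consider those $g\in G$ for which $g^M=uc$ with $M\ge1$, $u\in E^*$, and $c\in G$ centralizing $E$. Since $v$ is trivial on $C$, the element $v(u)/M\in\Gamma\otimes\mathbb Q$ depends only on $g$. The set $\widehat\Gamma$ of these elements does not depend on the presentation.

To compute it, write $g=u_1y^a$ with $u_1\in E^*$. If $a\notin L_0\oplus\Z\varepsilon$, no power of $g$ centralizes $W_0\subset C$, so $g$ does not contribute. If $a\in L_0\oplus\Z\varepsilon$ and $M$ is sufficiently divisible, then $y^{Ma}\in k^*z^{Mw(a)}y^b$ with $y^b$ centralizing $E$. In this case $v(u)/M=v(u_1)+w(a)v(z)$. By (1), we obtain
\[
\widehat\Gamma=\Gamma+\Z\,v(z)/m .
\]
The same holds for $z'$. Thus $v(z)$ and $v(z')$ generate the same cyclic subgroup of $\Gamma/m\Gamma$.
\end{proof}

\subsection{Puiseux charts.}

In this subsection $v$ is a good valuation which is discrete of rank one, and such that $F$ is algebraically closed in $\gr_vH$. We normalize it by $v(H^*)=\Z$. A hat denotes completion.

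Since $\gr_vH$ is commutative, $(u+\eta)^p-u^p$ has leading term $p\bar u^{p-1}\bar\eta$ whenever $u,\eta\in\widehat H$, $\eta\neq0$ and $v(\eta)>v(u)$. By successive approximation we obtain:
\begin{itemize}
\item[(H)] Every $p$-th root in $\gr_vH$ of the leading term of $g\in\widehat H^*$ lifts uniquely to a $p$-th root $u\in\widehat H$ of $g$. If $[w,g]=\kappa g$ with $\kappa\in\mathbb Q$, then $[w,u]=\kappa u/p$.
\end{itemize}
For the last assertion, note that $\eta=[w,u]-\kappa u/p$ satisfies $\sum_iu^i\eta u^{p-1-i}=0$.

\begin{definition}
A \emph{chart of index $\ell\geq1$} is a pair $(s,x)$ in $\widehat H$ such that $s^\ell\in F^*z$, such that $x=w-f(s)$ for some $f\in F[s^{\pm1}]$, and such that $\bar s,\bar x$ are algebraically independent over $F$.
\end{definition}

By (H), we have $[x,s]=s/\ell$, and every $\theta_a$ fixes $s$. The first relation forces $v(x)<0$. The ring $\gr_vH$ is the ring of homogeneous fractions of $F[\bar s^{\pm1},\bar x]$.

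\begin{lemma}\label{chart}
If $\bar z\notin F$, there is a chart in which every term of $f$ has value less than $v(x)$.
\end{lemma}

\begin{proof}
Start with $(s,x)=(z,w)$. At each stage $[x,s]=s/\ell$, so $v(x)<0$. Suppose that $\bar s$ and $\bar x$ are algebraically dependent. Since $\bar s$ is transcendental, we must have $v(s)\ne0$. Write $v(x)/v(s)=j/p$ in lowest terms, with $p>0$. Then $\bar x^p/\bar s^j$ is algebraic over $F$, so it lies in $F^*$.

By B\'ezout's identity, some monomial $\bar s_1$ in $\bar s,\bar x$ satisfies $\bar s_1^p=c_1\bar s$ and $\bar x=c_2\bar s_1^j$, with $c_1,c_2\in F^*$. Lift it to a root $s_1$ of $c_1s$, and replace $(s,x)$ by $(s_1,x-c_2s_1^j)$. This increases the negative integer $v(x)$, so the process stops.
\end{proof}

Fix a chart, and put $\alpha=-v(x)>0$. By Proposition \ref{good}(1) and continuity, the monomials $s^ix^j\mu y^a$ are linearly independent over $F$, and the value of a linear combination is the minimum of the values of its terms. The only nonzero commutators of $s$ or $x$ with these generators are $[x,s]=s/\ell$ and $[x,y^a]=w(a)y^a$. The Leibniz rule, extended to fractions and limits, gives
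\begin{equation}\label{comm}
v([g,b])\ge v(g)+v(b)+\alpha\qquad(g\in\widehat H,\ b\in\widehat E).
\end{equation}
Commutators therefore induce a Poisson bracket of degree $\alpha$ on $\gr_vH$, with $\{\bar x,\bar s\}=\bar s/\ell$.

\begin{lemma}\label{bracket}
If $H'$ also has a chart, then $\alpha=\alpha'$, and the two brackets on $\gr_vH=\gr_vH'$ coincide.
\end{lemma}

\begin{proof}
Let $g,b\in H$ and $g',b'\in H'$ have the same respective leading terms. By \eqref{comm}, the element
\[
[g,b]-[g',b']=[g,b-b']+[g-g',b']
\]
has value greater than $v(gb)+\min(\alpha,\alpha')$. If $\alpha\neq\alpha'$, one of the two brackets would vanish. So $\alpha=\alpha'$, and the brackets agree.
\end{proof}

Write $\gr_vH=K[T^{\pm1}]$, where $T$ has degree one and $K$ is a rational function field in one variable over $F$. A \emph{place} will mean an $F$-rational place $P$ of $K$. For $g\in K^*$ put $\nu_P(gT^i)=(i,\ord_Pg)\in\Z^2$.

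If $\nu_P(g_1)$ and $\nu_P(g_2)$ are linearly independent and $\pi$ is a uniformizer at $P$, then $\{g_1,g_2\}/g_1g_2$ is the product of $\{\pi,T\}/\pi T$ by a unit at $P$. Hence
\[
\fa_P=\nu_P(g_1)+\nu_P(g_2)-\nu_P(\{g_1,g_2\})
\]
does not depend on the pair $(g_1,g_2)$. For $g\in E^*$ with $\bar g\in\gr_vH$ and $v(g)\ne0$, we put
\[
e_P(g)=-\sgn(v(g))\det\bigl(\fa_P,\nu_P(\bar g)\bigr).
\]
This integer does not depend on $T$. By Lemma \ref{bracket}, it does not depend on the presentation either.

\begin{lemma}\label{places}
Suppose that $v(z)\ne0$, and let $(s,x)$ be a chart of index $\ell$. There are two places, called \emph{special for $z$}, at which $e_P(z)$ equals $\ell$ and $-\ell$ respectively. They are the places at which $\nu_P(\bar s)$ and $\nu_P(\bar x)$ are independent. At every other place, $e_P(z)=|v(z)|$.
\end{lemma}

\begin{proof}
Put $p=v(s)$. Then $\gcd(p,\alpha)=1$ and $K=F(\xi)$, where $\xi=\bar s^\alpha\bar x^p$. Choose $T$ to be a monomial in $\bar s,\bar x$.

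At the zero and at the pole of $\xi$, the vectors $\nu_P(\bar x),\nu_P(\bar s)$ form a basis of $\Z^2$, with opposite orientations at the two places. Moreover $\fa_P=\nu_P(\bar x)$ there. This gives the values $\pm\ell$.

At the place $\xi=c\ne0$ we have $\nu_P(\bar s)=(p,0)$ and $\nu_P(\bar x)=(-\alpha,0)$. The relation $\{\xi-c,\bar s\}=p\xi\bar s/(\ell\bar x)$ gives $\fa_P=(-\alpha,1)$. Hence $\det(\fa_P,\nu_P(\bar z))=-\ell p=-v(z)$.
\end{proof}

\subsection{A segment of valuations.}

Let $v_1$ be minus the degree in $w'$ on $E$. It is good, with $\gr_{v_1}H'=F(\bar z')[\bar w'^{\pm1}]$, and $(z',w')$ is a chart with $\alpha'=1$. Take $T=\bar w'^{-1}$. Let $O$ and $O^*$ be the zero and the pole of $\bar z'$, so that $\fa_O=\fa_{O^*}=(-1,0)$. Write
\[
\nu_O(\bar z)=(v_1(z),d).
\]

\begin{proposition}\label{key}
We have $d\equiv\pm1\pmod m$.
\end{proposition}

\begin{proof}
\emph{Step 1: the starting point.} Refine $v_1$ by the order in which $y'^a$ has second value $\pm w'(a)$. This gives two good valuations of rank two, which induce $\nu_O$ and $\nu_{O^*}$. By Proposition \ref{good}(3), for $P=O$ and $P=O^*$,
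\[
\nu_P(\bar z)\equiv(0,\kappa_P)\pmod m,\qquad\text{with }\kappa_P\text{ prime to }m.
\]
In particular $\bar z\notin F$, and $m$ divides $v_1(z)$.

If $v_1(z)=0$, then $(z,w)$ is a chart, so $F(\bar z)=K=F(\bar z')$. Then $d\in\{0,\pm1\}$, and $d$ is prime to $m$, so we are done.

Assume from now on that $v_1(z)\neq0$. Let $(s,x)$ be a chart given by Lemma \ref{chart}, of index $\ell$. By Lemma \ref{bracket}, $v_1(x)=-1$. The integers $e_O(z)$ and $e_{O^*}(z)$ are prime to $m$, whereas $m$ divides $v_1(z)$. By Lemma \ref{places}, $O$ and $O^*$ are the special places for $z$, and $|d|=\ell$. We must prove that $\ell\equiv\pm1\pmod m$.

\medskip
\emph{Step 2: the segment.} The subring $B=\bigoplus Fs^i\mu y^a$ of $\widehat E$ is a noetherian domain of PI degree $\varpi$, graded by $v_1$. The derivation $\operatorname{ad}x$ preserves its homogeneous components, and the Ore extension $B[x]$ has a skew field of fractions containing $E$.

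For $0<\tau\le1$, define valuations $v_\tau$ and $v_\tau^\pm$ on $B[x]$ as the minimum over homogeneous terms, where for homogeneous $b\in B$
\[
v_\tau(bx^j)=\tau v_1(b)-j,\qquad v_\tau^\pm(bx^j)=\bigl(\tau v_1(b)-j,\ \pm v_1(b)\bigr).
\]
Pairs are ordered lexicographically. For $\tau=1$ we recover $v_1$. In each case the associated graded ring is $B[\bar x]$ with $\bar x$ central. These valuations are trivial on $F(W_0)$, hence on $C$, and they are invariant under the $\theta_a$. Their restrictions to $E$ are therefore good.

For $g\in E^*$, the function $\tau\mapsto v_\tau(g)$ is continuous and piecewise affine, with finitely many break points, all rational. For $\tau<1$, the second coordinate of $v^\pm_\tau(g)$ is its rate of change when one moves to the right ($+$) or to the left ($-$). The same holds for $v_1^-$. If $\tau$ is rational, then $v_\tau$ is discrete and $\gr_{v_\tau}H\subset F(\bar s,\bar x)$, so the previous subsection applies to its normalization.

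\medskip
\emph{Step 3: charts along the segment.} Let $\tau$ be rational. Write $f=\sum c_is^i$, and let $f_\tau$ be the sum of the terms with $v_\tau(s^i)<-1$. Let $\gamma_\tau$ be the greatest common divisor of $\ell$ and the exponents of $f_\tau$. Call $\tau$ \emph{critical} if some term $c_is^i$ of $f$ has value exactly $-1$. There are finitely many critical values, and all are less than $1$.

We claim that $(s^{\gamma_\tau},w-f_\tau)$ is a chart for $v_\tau$, of index $\ell_\tau=\ell/\gamma_\tau$. Take the terms of $f_\tau$ in order of increasing value. Let $\gamma$ be the greatest common divisor of $\ell$ and the exponents already treated, and suppose that $s^\gamma$ lies in the $v_\tau$-completion $\widehat H$. Subtracting these terms from $w$ gives an element of $\widehat H$ whose leading term is the next term $c_i\bar s^i$. Thus $\bar s^{\gcd(\gamma,i)}\in\gr_{v_\tau}H$. By (H), together with uniqueness of roots in the completion of $\Frac F[s^{\pm1}][x]$, we get $s^{\gcd(\gamma,i)}\in\widehat H$. Finally, the leading term of $w-f_\tau$ is $\bar x$, or $\bar x+c_i\bar s^i$ if $\tau$ is critical. This proves the claim.

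We have $\ell_\tau=1$ for small $\tau$, and $\ell_1=\ell$ by Lemma \ref{places}. The function $\ell_\tau$ is locally constant away from the critical values. Let $\tau$ be critical, with term $c_is^i$, and let $v$ be the normalization of $v_\tau$. The group $v_\tau(H^*)$ is generated by the values of $s^{\gamma_\tau}$ and $s^i$. So the value of the index just to the left of $\tau$ is $\ell_\tau$, and its value just to the right is $\ell/\gcd(\gamma_\tau,i)=|v(z)|$. It therefore suffices to prove that
\begin{equation}\label{goal}
\ell_\tau\equiv\pm v(z)\pmod m\qquad\text{for every critical }\tau.
\end{equation}

\medskip
\emph{Step 4: monotonicity.} For rational $\tau$, the valuation $v_\tau^\pm$ refines $v_\tau$, and on $H$ it has rank two and residue field $F$. On $\gr_{v_\tau}H$ it is thus equal to $\Phi\circ\nu_P$, for a place $P=P_\tau^\pm$ and a linear map $\Phi:\Z^2\to\mathbb R^2$ of positive determinant.

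If $g_1,g_2\in H$ have independent values, their leading monomials in $s,x$ show that
\[
v_\tau^\pm([g_1,g_2])=v_\tau^\pm(g_1g_2)-v_\tau^\pm(x).
\]
Hence $\Phi(\fa_P)=(-1,0)$. It follows that, for $g=z$ or $z'$ with $v_\tau(g)\ne0$, the sign of $e_{P_\tau^\pm}(g)$ is the sign of the rate of change of $|v_\tau(g)|$ in the direction $\pm$.

We have $v_\tau(z)=\tau v_1(z)$. So $P_\tau^-$ is the special place with $e_P(z)=-\ell_\tau$, and $P_\tau^+\ne P_\tau^-$.

Now consider $\psi(\tau)=|v_\tau(z')|$. We have $\psi(1)=0$ and $P_1^-\in\{O,O^*\}$. Since $\nu_P(\bar z')=(0,\pm1)$ at these places, $\psi$ is positive and strictly decreasing just to the left of $1$. Suppose that $\tau$ is rational, that $\psi(\tau)>0$, and that the right slope of $\psi$ at $\tau$ is negative. Then $e_{P_\tau^+}(z')<0$. By Lemmas \ref{chart} and \ref{places} for $H'$, we have $e_P(z')>0$ at every other place, in particular at $P_\tau^-$. So the left slope of $\psi$ at $\tau$ is negative too.

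Descending through the break points, we conclude that $\psi$ is strictly decreasing on $(0,1]$. In particular, \emph{$P_\tau^+$ is special for $z'$ for every rational $\tau<1$.}

\medskip
\emph{Step 5: crossing a critical value.} Let $\tau$ be critical, let $v$ be the normalization of $v_\tau$, and let $P$ be either of the places $P_\tau^\pm$. Proposition \ref{good}(3), applied to $v_\tau^\pm$, gives $\nu_P(\bar z')\equiv\kappa_P\nu_P(\bar z)\pmod m$ with $\kappa_P$ prime to $m$. Therefore
\begin{equation}\label{transfer}
e_P(z)\equiv\pm v(z)\pmod m\quad\Longleftrightarrow\quad e_P(z')\equiv\pm v(z')\pmod m .
\end{equation}

For $v_\tau^+$, the leading monomial of $w-f_\tau$ is $s^i$, because $v_1(s^i)<0$. Hence the two elements of the chart have dependent values at $P_\tau^+$. This place is thus not special for $z$, and it satisfies the left side of \eqref{transfer}. So it satisfies the right side.

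But $P_\tau^+$ is special for $z'$. By Lemma \ref{places} for $H'$, the right side of \eqref{transfer} then holds at \emph{every} place. Applying \eqref{transfer} at $P_\tau^-$, where $e_P(z)=-\ell_\tau$, we obtain \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{rankone}.}

Reorder $L'$, keeping $\tN'$ convex and the same order on $L'/\tN'$, so that elements of $\tN'$ are compared first by means of the linear form $w'$. Regard a nonzero homogeneous element of $R(\T')$ as a polynomial in $w'$, and take the lowest exponent of $y'$ in its leading coefficient. This is multiplicative, and so extends to a homomorphism $G\to L'$. Let $h_1(a)$ be the image of $y^a$.

The map $h_1$ preserves the bicharacters: the proof of (B) applies with $k(W_0')$ in place of $k(W')$ and with $\bar w'$ central. If $b\in L_0$ is sufficiently divisible, then $y^b$ and $y'^{h(b)}$ have the same degree in $\mathfrak D$ and both centralize $E$. Their quotient lies in $C$, so $h_1(b)\in L_0'$. As $L_0'$ is a direct summand, $h_1(L_0)\subset L_0'$. Condition \eqref{alt} follows as in Proposition \ref{lead}. By Proposition \ref{both}, $\bar h_1$ is a weak isomorphism.

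It remains to compute its determinant. The map $h_1$ induces a bijection $L/(L_0\oplus\Z\varepsilon)\to L'/(L_0'\oplus\Z\varepsilon')$, since these groups are the torsion-free quotients of $Q/Q_0$ and $Q'/Q'_0$. By the definition of $d$, we have $h_1(\zeta)\equiv d\zeta'\pmod{L_0'}$, and so $h_1(\varepsilon)\equiv d\varepsilon'\pmod{L_0'}$. The determinant of $h_1$ on $L/L_0$ is therefore $\pm d$. Proposition \ref{key} and Lemma \ref{glue} complete the proof.\qed

\section{Rational equivalence of mixed crossed algebras.}

\subsection{The classification theorems.}

\begin{theorem}\label{main}
Let $t$ and $m$ be the integers attached to $(n,r,\Lambda)$. Suppose that $t\le1$ or $m\in\{1,2,3,4,6\}$. For arbitrary $(n',r',\Lambda')$, the following conditions are equivalent:
\begin{enumerate}
\item $\Frac S_{n,r}^\Lambda(k)\cong\Frac S_{n',r'}^{\Lambda'}(k)$;
\item the localizations of the two algebras at the $y_i$ are isomorphic;
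\item $n=n'$, $r=r'$, and there is a matrix $(u_{ij})\in GL_n(\Z)$ such that
\[
u_{ij}=0\ \text{ for }i\le r<j,\qquad \lambda_{ij}=\prod_{p,q}(\lambda'_{pq})^{u_{pi}u_{qj}}\ \text{ for all }i,j.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (3) says that the triples are isomorphic. It implies (2), which implies (1). Assume (1). If $t=1$, apply Theorem \ref{rankone}. In the other cases $m\in\{0,1,2,3,4,6\}$, so $(\Z/m)^*=\{\pm1\}$, and we apply Theorem \ref{weak} and Lemma \ref{glue}.
\end{proof}

\begin{corollary}\label{cases}
The three conditions are equivalent in each of the following cases:
\begin{enumerate}
\item $r\le1$, with $\Lambda$ arbitrary;
\item $\mathcal O_\Lambda$ is simple, with $r$ arbitrary;
\item $r=n$, and the $\lambda_{ij}$ generate a torsion-free group.
\end{enumerate}
In particular, two quantum tori are rationally equivalent if and only if they are isomorphic.
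\end{corollary}

\begin{proof}
In the first case $t\le r\le1$. In the second, $N=0$ (see \cite[Proposition 4.1.1]{R2}). In the third, $N$ is a direct summand of $L$ and $L_0=0$, so $m\in\{0,1\}$. The last assertion is the case $r=0$.
\end{proof}

We now drop every hypothesis. Let $A_j(k)$ be the $j$-th Weyl algebra.

\begin{theorem}[Stable classification]\label{stable}
Let $S$ and $S'$ be mixed crossed algebras, with triples $\T$ and $\T'$. The following conditions are equivalent:
\begin{enumerate}
\item $\Frac(S\otimes A_j(k))\cong\Frac(S'\otimes A_j(k))$ for some $j\ge0$;
\item $\Frac(S\otimes A_1(k))\cong\Frac(S'\otimes A_1(k))$;
\item $\T$ and $\T'$ are weakly isomorphic.
\end{enumerate}
For given $\T$ with $m\ge3$, at most $\varphi(m)/2$ isomorphism classes of triples $\T'$ satisfy these conditions, where $\varphi$ is Euler's function.
\end{theorem}

\begin{proof}
The triple of $S\otimes A_j(k)$ is $(L\oplus\Z^j,L_0,\lambda)$, with $\Z^j$ contained in the radical of $\lambda$. It has the same group $Q$ and the same map $L_0\to Q$ as $\T$. So (1) implies (3), by Theorem \ref{weak}. For $j=1$ this triple has $m=1$, so (3) implies (2), by Lemma \ref{glue}. Clearly (2) implies (1).

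If two weak isomorphisms $\T\to\T'$ and $\T\to\T''$ have the same determinant, then $\T'\cong\T''$ by Lemma \ref{glue}. This gives the bound.
\end{proof}

\begin{corollary}
If $\Frac S_{n,r}^\Lambda(k)\cong\Frac S_{n',r'}^{\Lambda'}(k)$, then $\mathcal O_\Lambda\otimes k[X^{\pm1}]\cong\mathcal O_{\Lambda'}\otimes k[X^{\pm1}]$. If moreover the $\lambda_{ij}$ generate a torsion-free group, then $\mathcal O_\Lambda\cong\mathcal O_{\Lambda'}$.
\end{corollary}

\begin{proof}
By the preceding proof, the triples become isomorphic after adding $\Z$ to $L$ and $L'$. In the torsion-free case $Q\cong Q'$ is free, so $L\cong Q\oplus N$ and $L'\cong Q'\oplus N'$, where $N$ and $N'$ have the same rank.
\end{proof}

\subsection{Examples.}

\textbf{The quantum torus does not determine the skew field.} Take $n=3$ and $r=1$, with $\lambda_{12},\lambda_{13},\lambda_{23}$ multiplicatively independent. An automorphism of $(L,\lambda)$ is trivial on $\bigwedge^2L$, so it is $\pm1$. Exchanging the indices $1$ and $2$ in $\Lambda$ therefore changes the isomorphism class of the triple. The two algebras have isomorphic simple quantum tori, but they are not rationally equivalent. So the converse of \cite[Theorem 6.1(2)]{R2} is false in general.

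\medskip\noindent
\textbf{A Weyl algebra cannot be cancelled.} Let $q$ not be a root of unity, and let $a$ be prime to $m\ge2$. Let $S_a=S_{3,2}^\Lambda(k)$, with $\lambda_{12}=q^a$, $\lambda_{32}=q^m$ and $\lambda_{13}=1$. Here $N=\Z(ae_3-me_1)$, so $t=1$. For fixed $q$ and $m$ all these triples are weakly isomorphic: $Q$ is $\Z^2$ with parameter $q$, and $e_3$ maps to $(m,0)$.

An isomorphism between the triples of $S_a$ and $S_{a'}$ preserves $e_3$ and the generator of $N$ up to sign, which forces $a'\equiv\pm a\pmod m$. Conversely, this congruence is realized by a substitution $e_1\mapsto\pm e_1+je_3$. Thus $\Frac S_a\cong\Frac S_{a'}$ exactly when $a'\equiv\pm a\pmod m$, although $S_a\otimes A_1(k)$ and $S_{a'}\otimes A_1(k)$ are always rationally equivalent.

\medskip\noindent
\textbf{Roots of unity.} For $n=2$, write $q$ for $\lambda_{12}$. By Corollary \ref{cases}, $\Frac S_{2,1}^q(k)\cong\Frac S_{2,1}^{q'}(k)$ if and only if $q'=q^{\pm1}$, even when $q$ is a root of unity.

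\medskip\noindent
\textbf{Remark.} We expect Theorem \ref{main} to hold with no hypothesis, but we have not proved this. The smallest open case is that of $S_{2,2}^q(k)$ and $S_{2,2}^{q^2}(k)$ with $q$ of order $5$, where $t=2$ and $m=5$. These algebras satisfy the conditions of Theorem \ref{stable}, and their triples are not isomorphic. The argument of Section 4 does not apply to them, since it needs $K$ to be the function field of a line.

\section{Applications to multiparameter quantized Weyl algebras.}

Let $A_n^{\bar q,\Lambda}(k)$ be the multiparameter quantized Weyl algebra, with the conventions of \cite[Definition 7.1]{R2}. Let $I=\{i:q_i\neq1\}$, and let $J$ be its complement in $\{1,\dots,n\}$. By \cite[Proposition 7.2]{R2}, its skew field of fractions is $D(\T_{\bar q,\Lambda})$ for the following triple. The lattice $L$ has basis $e_1,\dots,e_n$ together with $f_i$ for $i\in I$. The sublattice $L_0$ is spanned by the $e_i$ and $f_i$ with $i\in I$. The bicharacter is given by
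\[
\lambda(e_i,e_j)=\lambda_{ij},\qquad\lambda(f_i,e_i)=q_i,\qquad\lambda(f_i,e_j)=1\ (j\ne i),\qquad\lambda(f_i,f_j)=1 .
\]

\begin{theorem}
Let $A=A_n^{\bar q,\Lambda}(k)$ and $A'=A_{n'}^{\bar q',\Lambda'}(k)$.
\begin{enumerate}
\item The algebras $A\otimes A_1(k)$ and $A'\otimes A_1(k)$ are rationally equivalent if and only if $\T_{\bar q,\Lambda}$ and $\T_{\bar q',\Lambda'}$ are weakly isomorphic.
\item Suppose that at most one $q_i$ equals $1$. Alternatively, suppose that no $q_i$ with $i\in I$ is a root of unity, and that the radical of the bicharacter $(\lambda_{ij})_{i,j\in J}$ has rank at most one. Then $A$ and $A'$ are rationally equivalent if and only if $\T_{\bar q,\Lambda}\cong\T_{\bar q',\Lambda'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{stable}. For the second, by Theorem \ref{main} it suffices to check that $t\le1$. This is clear if $|J|\le1$, since $r=|J|$.

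Under the alternative hypothesis, let $\sum a_je_j+\sum b_if_i$ belong to $N$. Pairing it with $f_i$ gives $q_i^{a_i}=1$, so $a_i=0$ for $i\in I$. Pairing it with the $e_j$, $j\in J$, then shows that $(a_j)_{j\in J}$ lies in the radical of $(\lambda_{ij})_{i,j\in J}$. Hence $t\le1$.
\end{proof}

\end{document}
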